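# Critical voltage and current-voltage characteristic of a self-consistent superconducting island

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the weak coupling, self-consistent Bogoliubov-de Gennes problem for a voltage-biased island, with a barrier of strength $Z$ at one end, to one equation for a scattering amplitude. This determines, up to $Z$-dependent factors, the range of voltage, length and temperature in which a stationary superconducting solution exists. At zero temperature the critical voltage grows with the length as $L^{1+2\max(Z^2,Z^{-2})}$. We also give an exact formula for the current, and prove that its deviation from Ohm's law decays at least as a power of the voltage, uniformly in $L$.

**PACS numbers: 74.45.+c, 74.40.Gh, 74.78.Na**

The scattering theory of normal-superconducting (N-S) contacts [1] usually takes the order parameter as given, although local current conservation requires it to be self-consistent [2]. Martin and Lambert [3] solved the self-consistent Bogoliubov-de Gennes (BdG) equation numerically for a phase coherent N-S-N structure, at one length and four barrier strengths. Sánchez-Cañizares and Sols found that in a model with a step-like gap, superconductivity can persist to voltages several times the critical temperature [4]. They also extended the coherent calculation to two barriers and several lengths [5]. Later work has treated critical voltages [6] and the linear instability of the normal state [7] in diffusive wires, and thin films tunnel-coupled to two reservoirs [8]. Rigorous self-consistent steady states have been constructed for weak Hartree interactions [9]. For the ballistic island, we know of no theorem that says when a superconducting solution exists, or what current it carries at large bias.

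This paper addresses both questions for the structure of [3]. The island occupies $0<x<L$ and is joined by perfect leads to reservoirs at temperature $\Theta\ge0$, with chemical potentials $\mu_1-\mu_2=V\ge0$. The barrier at $x=0$ has transmission $T=1/(1+Z^2)$ and reflection $R=1-T$. We set $\hbar=v_F=k_B=e=1$ and measure conductance in units of $2e^2/h$.

A rough argument identifies the relevant energy scale. In the normal state, the distribution of right-movers has steps of heights $T$ and $R$ at $\mu_1$ and $\mu_2$. That of left-movers has one step at $\mu_2$. Each step contributes a Cooper logarithm in proportion to its height (compare [8,10] for uniform systems). Pair the left-moving step with the larger right-moving one. The logarithm of the remaining step, of height $n=\min(T,R)$, is then cut off at $V$. If $\Delta_0$ is the bulk gap, this suggests $\Delta_*^{2-n}V^n\sim\Delta_0^2$, so we define

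$$\Delta_*=\Delta_0\min\{1,(2\Delta_0/V)^\gamma\},\qquad \gamma=\frac{n}{2-n}.\tag{1}$$

The proofs below do not rely on this argument.

As in [5], we linearise about the Fermi points and omit terms of the gap equation that oscillate at $2k_F$. The amplitudes near $+k_F$ obey

$$-iu'+\Delta v=Eu,\qquad iv'+\Delta^*u=Ev.\tag{2}$$

Those near $-k_F$, written $\tilde u,\tilde v$, obey (2) with $i\to-i$. If $t_B,r_B$ are the barrier amplitudes, then

$$u(0)=t_Bc_{1+}+r_B\tilde u(0),\quad \tilde v(0)=t_B^*c_{1-}+r_B^*v(0),\quad \tilde u(L)=c_{2+},\quad v(L)=c_{2-}.\tag{3}$$

In the scattering state $j\alpha$, an electron ($\alpha=+$) or hole ($\alpha=-$) arrives from reservoir $j$, so $c_{j\alpha}=1$ and the other $c$'s vanish. Its occupation enters through

$$h_{j\pm}(E)=h(E\mp\epsilon_j),\qquad h(E)=\tanh(E/2\Theta),\qquad \epsilon_j=\mu_j-\mu,$$

where $\mu$ is the unknown condensate potential.

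Let $X$ be the space of $f\in L^2(0,L)$ with

$$\|f\|_X^2=\int\ln(2+|p|)\,|\hat f(p)|^2\frac{dp}{2\pi}<\infty,\qquad \hat f(p)=\int_0^L fe^{-ipx}dx.$$

It contains all piecewise smooth functions and is compactly embedded in $L^2(0,L)$. We take the weak coupling limit by sending the cut-off $E_c$ to infinity at fixed $\Delta_0$. A *solution* is a real $\mu$ and a non-zero $\Delta\in X$ such that, for every $\eta\in X$,

$$\lim_{E_c\to\infty}{\rm Re}\int_0^L\eta^*\Big[2\Delta\ln\frac{2E_c}{\Delta_0}-\int_{-E_c}^{E_c}\sum_{j\alpha}h_{j\alpha}u_{j\alpha}v_{j\alpha}^*\,dE\Big]dx=0.\tag{4}$$

Let $r(E)$ be the Andreev reflection amplitude of the profile $\Delta(x)$ without the barrier. Put

$$A(E)=|r(E)|^2,\qquad W=\int A\,dE,\qquad w(E)=-R\,r(E)\,r(-E)^*.$$

We shall prove three statements, for every $0<T\le1$.

**(A)** Every solution satisfies

$$\max(W,\ \pi/2L,\ 4\Theta)\le C\Delta_*,\qquad C=\exp(1+4\pi R/T^2).\tag{5}$$

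**(B)** Every solution carries the same current in both leads, and

$$I=TV-T\int h_{1+}\,{\rm Re}\frac{w}{1-w}\,dE,\qquad |I-TV|\le RC\Delta_*.\tag{6}$$

**(C)** There is a $c>0$, depending only on $T$, with the following property. For given $L,V,\Theta$, a solution exists for every $\Delta_0$ such that $\max(1/L,\Theta)\le c\Delta_*$, except possibly for a discrete set of $\Delta_0$. At the exceptional values the normal state has an exactly marginal mode.

Our method is to use scattering data in place of $\Delta(x)$ as the unknown, an idea introduced for infinite equilibrium systems in [11]. Write the solution of (2) that equals $(e^{iEx},0)$ at $x=L$ as $e^{iEx}(a_x,b_x)$, so that

$$a_x=1+i\int_x^L\Delta(y)b_y\,dy,\qquad b_x=-i\int_x^Le^{2iE(y-x)}\Delta^*(y)a_y\,dy.\tag{7}$$

Set $a=a_0$ and $b=b_0$. Since $\partial_x(|a_x|^2-|b_x|^2)=-4\,{\rm Im}E\,|b_x|^2$, we have $|a|\ge1$ for ${\rm Im}E\ge0$. For real $E$,

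$$|a|^2=1+|b|^2,\qquad r=b/a,\qquad t=e^{iEL}/a.$$

The unitary matrix $S$ that takes $(u(0),v(L))$ to $(v(0),u(L))$ has first row and first column $(r,t)$, and determinant $-e^{2iEL}a^*/a$.

Iteration of (7) expresses $a_x-1$ and $b_x$ in the form $\int_0^Lg(y)e^{2iEy}dy$. The term of order $k$ in $g$ has $L^2$ norm at most $\|\Delta\|\,\|\Delta\|_{L^1}^{k-1}/(k-1)!$. Hence

$$b(E)^*=\hat f(2E),\qquad f=i\Delta+O(\Delta^3)\in L^2(0,L),$$

and all derivatives of the map $\Delta\mapsto f$ are bounded on bounded sets. Also $\ln a$ belongs to the Hardy space $H^2$, so $\arg a=\mathsf H\ln|a|$, where $\mathsf H$ is the Hilbert transform. Letting $E\to i\infty$ gives the standard trace formula [12]

$$\pi\|\Delta\|^2=\int\ln(1+|b|^2)\,dE.$$

For a variation $\delta\Delta=\eta$, define real functions $\rho,\sigma$ by $b^*\delta b/|a|^2=\rho+i\sigma$. Then

$$\delta\ln a=\rho+i\mathsf H\rho,\qquad \delta r=\frac{\delta b}{a}-r(\rho+i\mathsf H\rho),\qquad \delta\|\Delta\|^2=\frac2\pi\int\rho\,dE.\tag{8}$$

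We need to know that $f$ and $\delta f$ range freely over $X$. Related inverse scattering theorems are in [13]; here is a direct proof. The Wronskian of (2) gives

$$\delta r=-i\int_0^Le^{2iEx}\big(\eta^*a_x^2+\eta\,b_x^2\big)a^{-2}dx.$$

The functions $a_x^2/a^2-1$ and $b_x^2/a^2$ are bounded in $H^2$, uniformly in $x$. The inverse Fourier transform of $i\delta r$ on $(0,L)$ is therefore $\eta^*$ plus Volterra integrals of $\eta^*$ and $\eta$ with square integrable kernels. Gronwall's inequality and (8) give $\|\eta\|\le{\rm const}\,\|\delta f\|$ on bounded sets of $\Delta$.

The derivative is invertible at $\Delta=0$, and hence everywhere by the method of continuity. The trace formula gives $\|\Delta\|\le\|f\|$, so every segment in $f$ lifts to a path in $\Delta$. Thus $\Delta\mapsto f$ is a diffeomorphism of $L^2(0,L)$, bi-Lipschitz on bounded sets. On the longer interval $(0,L+1)$ it commutes with the shifts $f_y(x)=f(x-y)$, $0<y<1$. Since $\|f\|_X^2$ is comparable to $\|f\|^2+\int_0^1\|f_y-f\|^2dy/y$, the map takes $X$ onto $X$. So does its derivative at any $\Delta\in X$, because the derivatives at $\Delta_y$ and $\Delta$ differ by $O(\|\Delta_y-\Delta\|)$.

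We can now eliminate $x$ from (4). Take any solution of (2) and put $\psi=(u(0),v(L))^{\rm T}$. Varying (2) at fixed $\psi$ and integrating by parts gives

$$2\,{\rm Re}\int\eta^*uv^*dx=\psi^\dagger(iS^\dagger\delta S)\psi,$$

a relation familiar from current-induced forces [14]. Particle-hole symmetry shows that the $-k_F$ branch has amplitudes $\tilde r=-r(-E)^*$ and $\tilde t$, with $|\tilde t|^2=1-A(-E)$. Put $\beta=R\tilde r$, so that $w=\beta r$. Solving (3) yields

$$(1-w)\,u(0)=t_Bc_{1+}+r_Bt_B^*\tilde r\,c_{1-}+r_B\tilde t\,c_{2+}+\beta t\,c_{2-}.\tag{9}$$

With $P={\rm diag}(1,0)$ and $Q=\beta PS/(1-w)$, it follows that

$$\sum h_{j\alpha}\psi_{j\alpha}\psi_{j\alpha}^\dagger=h_{2-}(1+Q+Q^\dagger)+GP,$$

where

$$G=\frac{G_0(E)-RA(-E)G_0(-E)}{|1-w|^2},\qquad G_0=Th_{1+}+Rh_{2+}-h_{2-}.$$

The matrix $iS^\dagger\delta S$ has trace $2\mathsf H\rho$ and upper left element $\mathsf H\rho-\sigma$. Therefore

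$$2\,{\rm Re}\sum h_{j\alpha}\int\eta^*u_{j\alpha}v_{j\alpha}^*dx=2h_{2-}\Big[\mathsf H\rho-{\rm Im}\frac{\beta\,\delta r}{1-w}\Big]+G\,(\mathsf H\rho-\sigma).\tag{10}$$

Only the part $(Th_{1+}+Rh_{2+}+h_{2-})\mathsf H\rho$ of (10) can fail to be integrable over $E$. Let $\ell(E)$ be the convolution of $\ln(-2iE/\Delta_0)$ with the thermal kernel $h'/2$, so that ${\rm Im}\,\ell=-\pi h/2$. Then

$$\int_{-E_c}^{E_c}h(E-\epsilon)\,\mathsf H\rho\,dE=\frac2\pi\int\rho\,\Big[\ln\frac{2E_c}{\Delta_0}-{\rm Re}\,\ell(E-\epsilon)\Big]dE+o(1).$$

At $\Theta=0$ the remainder is $\pi^{-1}\int\rho\ln|1-E^2/E_c^2|\,dE$. It tends to zero because $\rho$ is bounded and $\rho\ln(2+|E|)$ is integrable. The case $\Theta>0$ follows by thermal averaging.

By (8), the cut-off now cancels, and (4) becomes

$$\frac1\pi{\rm Re}\int\frac{m\,b^*\delta b}{1+|b|^2}dE-\frac12\int(G-G_0)(\mathsf H\rho-\sigma)\,dE+\int h_{2-}\,{\rm Im}\frac{\beta\,\delta r}{1-w}\,dE=0\tag{11}$$

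for all $\delta f\in X$, where

$$m(E)=T\ell(E-\epsilon_1)+R\ell(E-\epsilon_2)+\ell(-E-\epsilon_2).\tag{12}$$

Every term is determined by $b$ and $\mu$. Equation (11) is equivalent to the full non-linear problem.

To prove (A), choose $\delta b=b$. Then $\rho=A$, $\sigma=0$ and $\beta\,\delta r=w(1-A-i\mathsf HA)$. We have

$$|1-w|\ge T,\quad |G_0|\le2,\quad \|\mathsf HA\|_2=\|A\|_2\le W^{1/2},\quad \|w\|_1\le RW,\quad \|w\|_2\le RW^{1/2}.$$

Since $|G-G_0|\le2T^{-2}[3|w|+RA(-E)]$, the second term of (11) is at most $4RW/T^2$ in modulus. The third is at most $2RW/T$. For any $f$, the left side of (11) with $\delta f=f$ is thus at least

$$\frac1\pi\int A\,{\rm Re}\,m\,dE-\frac{6R}{T^2}W.\tag{13}$$

Next we show that $A$ cannot be sharply peaked. Let $|b|$ attain its maximum $B$ at $E_0$. The function $e^{-iEL}b$ has exponential type $L$. Multiply it by a constant phase to make it positive at $E_0$, and let $y(E)$ be its real part. Bernstein's inequality $y'^2+L^2y^2\le L^2B^2$ [15] gives

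$$|b(E)|\ge B\cos L(E-E_0)\qquad\text{for }|E-E_0|\le\pi/2L.$$

Hence $W\ge(\pi/2L)\max A$. Also $A\le1$ and $h'/2\le1/4\Theta$. It follows that $W^{-1}\int A\,{\rm Re}\,m\,dE$ is an average of the zero temperature ${\rm Re}\,m$ over a probability density bounded by $1/\Lambda$, where $\Lambda$ is the left side of (5).

For such a density, the mean of $\ln|E-\epsilon|$ is at least $\ln(\Lambda/2)-1$. The mean of $\ln\min_j|E-\epsilon_j|$ is at least $\ln(\Lambda/4)-1$, while $\max_j|E-\epsilon_j|\ge V/2$. The mean of ${\rm Re}\,m$ is therefore bounded below by each of

$$2\Big[\ln\frac{\Lambda}{\Delta_0}-1\Big]\qquad\text{and}\qquad n\ln\frac{V}{2\Delta_0}+(2-n)\Big[\ln\frac{\Lambda}{\Delta_0}-1\Big].\tag{14}$$

For a solution, (13) is not positive, so neither expression exceeds $6\pi R/T^2$. Since $2-n\ge3/2$, this proves (5).

For the current, put $U(x,E)=\sum h_{j\alpha}|u_{j\alpha}|^2$ and define $\tilde U$ from $\tilde u$ in the same way. The lead currents are $\frac12\int(\tilde U-U)\,dE$ at $x=0$ and $x=L$. Let $D(E)=U(L,E)-U(0,E)$. Conservation of $|u|^2-|v|^2$ and particle-hole symmetry give $\tilde U(L,E)-\tilde U(0,E)=-D(-E)$. The choice $\eta=i\Delta$ in (4) gives $\int D\,dE=0$. So the two currents agree, and

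$$\int[\tilde U(0,E)-h_{2+}]\,dE=0.$$

On the other hand, (3) and (9) give

$$U(0,E)=Th_{1+}+R\tilde U(0,E)+2Th_{1+}\,{\rm Re}\frac{w}{1-w}.$$

Since $\frac12\int(h_{2+}-h_{1+})\,dE=V$, the formula in (6) follows. Its last term is at most $\|w\|_1\le RW$ in modulus, so (A) completes the proof of (B).

Existence is harder, because out of equilibrium we have no free energy to minimise. We show that the normal state is unstable, that marginal modes are exceptional, and that instability without marginal modes forces a solution.

Put $s=2i\epsilon_2$ and $p=2E$. Let $\Pi$ denote restriction to $(0,L)$, and for a function $q(p)$ write $[q]=\Pi q(-i\partial_x)\Pi$. The part of (11) linear in $f$ is ${\rm Re}\langle\delta f,M(s)f\rangle$, with

$$M(s)=[m]-R\,\Gamma,\qquad \Gamma(x,y)=\frac{2\pi\Theta\,e^{-s(x+y)}}{\sinh2\pi\Theta(x+y)}.\tag{15}$$

Here $m$ is the thermal average over $p$ of

$$T\ln\frac{s-ip+2iV}{\Delta_0}+R\ln\frac{s-ip}{\Delta_0}+\ln\frac{s+ip}{\Delta_0}.$$

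For ${\rm Re}\,s\ge0$, the kernel of $m(-i\partial_x)$ is bounded off the diagonal by $1/|x-y|$, and $|\Gamma(x,y)|\le e^{-(x+y){\rm Re}\,s}/(x+y)$. Hilbert's inequality gives $\|\Gamma\|\le\pi$ and $\|\Pi m(1-\Pi)\|\le2\pi$. The difference $M(s)-M(s')$ has a bounded kernel that is entire in $s$, so $M$ extends to all complex $s$. A null vector is a growing mode if ${\rm Re}\,s>0$, and a marginal mode if ${\rm Re}\,s=0$.

The first claim is that a growing mode exists whenever $\max(1/L,\Theta)\le c\Delta_*$. We adapt ideas from the theory of Toeplitz determinants [16]. Suppose that no such $c$ exists, and use units with $\Delta_*=1$. Then there is a sequence along which $L\to\infty$, $\Theta\to0$, $V$ converges in $[0,\infty]$, and $M(s)$ is invertible throughout ${\rm Re}\,s>0$. All bounds in this argument are uniform along the sequence.

If $T>R$, replace $s$ by $s-iV$ and $p$ by $p+V$. The latter is a gauge transformation of $f$, and neither change affects the bounds on the kernels. In either case the zero temperature symbol is

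$$m=\ln\frac{s+ip}{\varphi(s-ip)},\qquad \varphi(\zeta)=\max(1,V/2)^n\,\zeta^{\,n-1}(\zeta\pm2iV)^{-n}.\tag{16}$$

For ${\rm Re}\,\zeta\ge1$, one of $|\zeta|$ and $|\zeta\pm2iV|$ is at least $\max(1,V)$, so $|\varphi|\le({\rm Re}\,\zeta)^{-1/2}$. On the disc $|s-30|<1$ we therefore have ${\rm Re}\,m>5$ and $\|M^{-1}\|\le1$. A subscript 0 will denote evaluation at $s=30$.

The functions $m-m_0$ and $\partial_sm$ are bounded in $L^2(dp)$, together with their $p$-derivatives, on compact subsets of ${\rm Re}\,s>0$. The operators $\Gamma-\Gamma_0$ and $\partial_s\Gamma$ have bounded Hilbert-Schmidt (HS) norms there. Thus $J=M_0^{-1}(M-M_0)$ satisfies $\|J\|_{\rm HS}^2=O(L)$. By assumption, the function

$$g(s)=L^{-1}\ln{\det}_2(1+J),\qquad g(30)=0,$$

is analytic for ${\rm Re}\,s>0$. The regularised determinant obeys $\ln|\det_2(1+J)|\le\frac12\|J\|^2_{\rm HS}$ [17]. So ${\rm Re}\,g$ is locally bounded above, and by the Borel-Carathéodory inequality $g$ is locally bounded.

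On the disc we can calculate

$$g'=-L^{-1}{\rm tr}\big[M^{-1}(M-M_0)\,M_0^{-1}\partial_sM\big].$$

Let $q$ and $\partial_pq$ be bounded in $L^2$, and put $k=q/m$. Then

$$[q]-M[k]=\Pi m(1-\Pi)k\Pi+R\,\Gamma[k].$$

The first term has bounded HS norm, because $\|(1-\Pi)k\Pi\|^2_{\rm HS}\le\int|x|\,|\check k(x)|^2dx$, where $\check k$ is the convolution kernel. So has the second, because $\Gamma$ is a bounded operator times $e^{-x}$. Hence $M^{-1}[q]=[q/m]+O(1)$ in HS norm. The same kernel estimate gives ${\rm tr}([k_1][k_2])=(L/2\pi)\int k_1k_2\,dp+O(1)$. Consequently

$$g'(s)=\int\Big(\frac1m-\frac1{m_0}\Big)\partial_sm\,\frac{dp}{2\pi}+O(L^{-1/2}+\Theta),\tag{17}$$

where the error $O(\Theta)$ allows us to use the zero temperature symbol (16).

Now write $1/m=1/(e^m-1)+\chi(m)$. The function $\chi$ is analytic, with bounded derivative, on the strip $|{\rm Im}\,m|\le\pi$. This strip contains all values of (16) for ${\rm Re}\,s>0$. The contributions of $\chi(m)-\chi(m_0)$ and of $1/(e^{m_0}-1)$ to (17) are therefore analytic and locally bounded in the whole right half plane. What remains is the $s$-derivative of

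$$\int\ln(1-e^{-m})\frac{dp}{2\pi}=\frac1{2\pi i}\oint_{|z|=1}\ln\Big[1-\frac{\varphi(2s-z)}{z}\Big]dz=\zeta(s)-2s.$$

Here we set $z=s+ip$, closed the contour to the left and integrated by parts. The function $\zeta(s)$ is the unique root of

$$\zeta+\varphi(\zeta)=2s\tag{18}$$

with $|\zeta-2s|<1$. Pass to a convergent subsequence by Montel's theorem. For the limiting $\varphi$, this root must then continue analytically to all of ${\rm Re}\,s>0$. We show that it cannot.

If $V\to\infty$, the limit is $\varphi=\kappa\zeta^{n-1}$ with $\kappa=(\pm4i)^{-n}$. Put $\zeta=ye^{i\theta}$ with $\theta=\arg\kappa/(2-n)$, so that $|\theta|\le\pi/6$. Equation (18) becomes

$$2s=e^{i\theta}\big(y+|\kappa|y^{n-1}\big).$$

As $y$ decreases from infinity, the bracket reaches a positive minimum. There $\zeta'(s)$ diverges, at a point with ${\rm Re}\,s>0$.

If $V$ has a finite limit, then $\zeta(s)-2s$ is analytic at infinity and vanishes there. Take the upper sign in (16); the other follows by conjugation. For $\zeta=iy$ with $y>0$,

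$$2s=i\big[y-\Delta_0^2\,y^{n-1}(y+2V)^{-n}\big].$$

The bracket has positive derivative and takes every real value. Its inverse continues $\zeta(s)$ from $+i\infty$ down a neighbourhood of the whole imaginary axis, and must agree with the assumed continuation on the right of the axis. But it tends to zero as $s\to-i\infty$, whereas $\zeta\sim2s$. Both cases are contradictory, so the growing mode exists.

The second claim is that marginal modes occur only for a discrete set of $\Delta_0$. Restore the original variables and fix $L,V,\Theta$. Then $M=M_1(s)-z$, where $z=2\ln\Delta_0$ and $M_1$ is independent of $\Delta_0$. As a form on $X$, this is twice the scalar product plus a compact form, entire in $(s,z)$. The points where it is not invertible form an analytic curve in $\mathbb C^2$. The curve contains no line $s={\rm const}$, since the form is coercive as $z\to-\infty$. For imaginary $s$, the linear part of (11) gives

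$${\rm Im}\langle f,M_1f\rangle=-\frac T2\int(h_{1+}-h_{2-})|b|^2dE-\frac R4\int(h_{2+}-h_{2-})\,|b(E)+b(-E)|^2dE.$$

This is strictly negative when $\mu>\mu_1$ and $f\ne0$. Above the corresponding half-line of $s$, every point of the curve has ${\rm Im}\,z<0$.

Suppose that an irreducible component were invariant under $(s,z)\mapsto(-s^*,z^*)$. It would then have no points above that half-line. But the component is the zero set of an entire function $\Phi(s,z)$. Julia's theorem [18] states that the set of $s$ for which $\Phi(s,\cdot)$ has no zero contains no continuum, unless it is the whole plane. So no component is invariant, and each meets its mirror image in a discrete set.

The points with $s$ imaginary and $z$ real are therefore discrete. Moreover, ${\rm Re}\langle f,M_1f\rangle/\|f\|^2\to\infty$ uniformly as $|s|\to\infty$ in ${\rm Re}\,s\ge0$. Indeed, at each $p$ at least one logarithm of positive weight in $m$ is large, and the negative parts have bounded means since $|\hat f|^2\le L\|f\|^2$. Thus only finitely many marginal values of $\Delta_0$ lie below any given bound.

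The last step is an equivariant degree argument, of the kind used for global Hopf bifurcation [19]. Write the left side of (11) as ${\rm Re}\langle\delta f,F\rangle_X$, with

$$F=M(s)f+N(f,s),$$

where $M$ is now regarded as an operator on $X$. Multiplying $f$ by a constant phase multiplies $F$ by the same phase.

For bounded imaginary $s$, the map $N$ is $O(\|f\|_X^3)$ near zero, and is jointly continuous and compact. To see this, note that weak convergence in $X$ implies convergence of $b$ in $L^2$ and uniform convergence of $a$ and $b$. The last two terms of (11) then converge as functionals of $\delta b\in L^2$. The non-linear part of the first integrand is $-mAb^*\delta b$, which behaves in the same way on bounded energy intervals. Its tail beyond $|E|=E_1$ is bounded by a constant times $\|f\|_X\|\delta f\|_X\sup_{|E|>E_1}A$. This supremum tends to zero uniformly on bounded subsets of $X$, which are relatively compact in $L^1$.

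The zeros of $F$ are also bounded in $X$ when $s$ and $\ln\Delta_0$ are bounded. First, (5) and (13) bound $W$ and $\int A\ln(2+|E|)\,dE$. Next, $|b|\le1$ outside a set of measure at most $2W$. If $B=\max|b|>1$, Poisson's inequality gives $|b|\le B^{1/2}$ on the line ${\rm Im}E=4W/\pi$. The function $e^{-2iEL}b$ is bounded below that line, so the maximum principle gives $B\le e^{8WL/\pi}B^{1/2}$. Hence $B$ is bounded, and $|b|^2\le(1+B^2)A$ bounds $\|f\|_X$.

Now suppose that there is a growing mode and no marginal mode. Choose a large half-disc $|s|\le K$, ${\rm Re}\,s\ge0$, containing the growing mode. Form a closed loop of maps as follows. Use $F$ along the diameter, switch $N$ off linearly at one end, use $M(s)f$ along the semicircle, and switch $N$ on again at the other end. By (13) and the growth of ${\rm Re}\,m$, a large $K$ makes ${\rm Re}\langle f,F\rangle_X>0$ for all $f\ne0$ off the diameter. This remains true when $\Delta_0$ is lowered.

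Assume that there is no solution. Then the loop has no zero on any sphere in $X$ centred at the origin. On a small sphere it is linearly homotopic to the loop $M(s)f$. Enlarge the sphere beyond the bound just obtained. Next lower $\Delta_0$ until (13) and (14) make ${\rm Re}\langle f,F\rangle_X$ positive on the diameter too. Finally deform $F$ linearly to $2f$.

All of these homotopies commute with phase rotations, have no zeros, and have the form $2f$ plus a compact map. They are therefore bounded away from zero. They remain free of zeros after projection onto the span $\mathbb C^\nu$ of the first $\nu$ vectors of an orthonormal basis, for all large $\nu$.

Such a loop in $\mathbb C^\nu$ is a nowhere vanishing section of the bundle $(S^{2\nu-1}\times\mathbb C^\nu)/U(1)$ over the boundary of $\mathbb{CP}^{\nu-1}\times\text{disc}$. The signed number of zeros of any extension to the interior, the relative Euler number, is a homotopy invariant. For the loop $2f$ it is zero. A linear loop whose determinant winds $k$ times is homotopic to ${\rm diag}(z^k,1,\dots,1)$ on $|z|=1$, whose Euler number is $k$.

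The projected determinant of $M$ thus has winding number zero. Being analytic, it has no zeros in the half-disc. The inverses of the projected operators are bounded on the contour, uniformly in $\nu$, and hence inside it by the maximum principle. Letting $\nu\to\infty$ contradicts the existence of the growing mode. This proves (C).

Statements (A) and (C) together locate the boundary of the superconducting region. Take $\Theta=0$ and $Z>0$, and put $\xi=\hbar v_F/\Delta_0$. Let $V_c$ be the supremum of the voltages at which a solution exists. By Fubini's theorem, for almost every $\Delta_0$ the exceptional voltages have measure zero. So for almost every $L/\xi>1/c$,

$$2\Delta_0\Big(\frac{cL}{\xi}\Big)^{1/\gamma}\le eV_c\le2\Delta_0\Big(\frac{2CL}{\pi\xi}\Big)^{1/\gamma},\qquad \frac1\gamma=1+2\max(Z^2,Z^{-2}).\tag{19}$$

The exponent is exact, and takes its smallest value, 3, at $Z=1$. Likewise, for $L>1/c\Delta_*$ and almost every $\Delta_0$, the highest temperature that admits a solution lies between $c\Delta_*$ and $C\Delta_*/4$. It therefore falls as $V^{-\gamma}$.

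At $Z=0$ there is no critical voltage. Only the first term of (11) remains, and the choice $\delta b=ib$ gives $\int(h_{1+}-h_{2-})A\,dE=0$. This forces $\mu=(\mu_1+\mu_2)/2$, so $m=2\,{\rm Re}\,\ell(E-V/2)$. The solutions are exactly the Galilean boosts $e^{iVx}\Delta(x)$ of the zero-bias solutions, and all carry $I=2e^2V/h$. The bias dependence of $|\Delta|$ in figure 1 of [3] thus has no counterpart in the limit treated here.

In summary, for the island of [3] we have obtained results valid at every length, barrier strength, voltage and temperature. They concern stationary mean-field states of one channel, without inelastic scattering, at voltages well below the pairing cut-off. The constant $c$ is not explicit, and we make no claim about the uniqueness or dynamical stability of the solutions, or the optimality of the bound in (6). Within this model, the survival of superconductivity at high bias, seen numerically in [4], obeys a power law set by the barrier. A long island admits superconducting solutions far above the gap voltage, even though its excess current tends to zero.
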